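\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[Liouville theorems for oblique derivative problems]{Liouville theorems for superlinear oblique derivative problems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lane--Emden equation $-\Delta u=u^p$ has no positive solution in the half space $\R^n_+$ under an oblique derivative boundary condition, for every $1<p<\frac{n+2}{n-2}$. For harmonic functions with the nonlinear boundary condition
$$
-\partial_n u+b\cdot\nabla u=u^q,
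$$
where $b$ is a nonzero tangential vector, we determine the exact threshold: positive solutions exist if and only if $n\ge4$ and $q\ge\frac{n-1}{n-3}$. Thus any amount of obliqueness raises the critical exponent to that of one dimension less. No bound at infinity is assumed.

As applications, we extend the Gidas--Spruck a priori estimate to regular oblique derivative problems in the full subcritical range, obtain bounds and existence for some supercritical boundary nonlinearities, and derive singularity and decay estimates for the half Laplacian with a drift in arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction and main results}

The oblique derivative problem is one of the basic boundary value problems for second order elliptic equations. It describes diffusions that are reflected at the boundary in a prescribed direction, and it appears in queueing theory, geodesy and the theory of tides. Its linear theory is classical (see \cite{ADN,GT,Lie}).

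This paper concerns positive solutions of the superlinear problem
\begin{equation}\label{main}
\begin{cases}
\mathscr Lu:=-a_{ij}(x)\partial_{ij}u+a_i(x)\partial_iu+a_0(x)u=f(x,u),& x\in\Omega,\\
\beta(x)\cdot\nabla u=g(x,u),& x\in\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, and $\beta\cdot\nu>0$ for the outer normal $\nu$. In general \eqref{main} has no variational structure, and existence of solutions rests on a priori estimates. We write
$$
p_S(m)=\frac{m+2}{m-2},\quad q_S(m)=\frac m{m-2}\quad\text{if } m\ge3,\qquad p_S(m)=q_S(m)=\infty\quad\text{if } m\le2 .
$$

For the Dirichlet problem, Gidas and Spruck \cite{GS2} proved an a priori estimate when $f$ grows like $u^p$ with $1<p<p_S(n)$. Their blow-up argument reduces it to two Liouville theorems, one in $\R^n$ \cite{GS1} and one in a half space. If the same argument is applied to \eqref{main}, the problem to be excluded at the boundary is
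\begin{equation}\label{model}
\begin{cases}
-\Delta u=h\,u^p,& x\in\R^n_+=\{x_n>0\},\\
-\partial_nu+b\cdot\nabla u=k\,u^q,& x\in\Gamma=\partial\R^n_+ .
\end{cases}
\end{equation}
Here $b\in\R^{n-1}\times\{0\}$, and $h,k\ge0$ are constants with $h+k>0$. Throughout the paper the exponents are related by
\begin{equation}\label{exp}
p=1+\frac2\alpha,\qquad q=1+\frac1\alpha,\qquad\alpha>0 ,
\end{equation}
which is no restriction if $h=0$ or $k=0$. Then \eqref{model} is invariant under $u\mapsto\lambda^\alpha u(\lambda\,\cdot)$, and
\begin{equation}\label{equiv}
p<p_S(m)\iff q<q_S(m)\iff 2\alpha>m-2 .
\end{equation}
The vector $b$ vanishes exactly when $\beta$ is parallel to the conormal $(a_{ij}\nu_j)_i$ at the blow-up point. In particular, even the condition $\partial_\nu u=0$ leads to $b\neq0$ for a general matrix $(a_{ij})$.

Let us compare the two cases.

{\em When $b=0$}, problem \eqref{model} is well understood. If $k=0$, even reflection reduces it to \cite{GS1}; see \cite{LNT} for a priori estimates under Neumann conditions. If $h=0$, Hu \cite{Hu} proved nonexistence for $q<q_S(n)$; see also \cite{Ou}. The problem with both terms was treated in \cite{CCFS}, and the critical case in \cite{LZhu}; see also \cite{LZ}. The main tools are the Kelvin transform and the methods of moving planes and moving spheres.

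{\em When $b\ne0$}, these tools are lost. The even extension of $u$ no longer solves the equation, a reflection in the direction of $b$ changes $b$ into $-b$, and the Kelvin transform does not preserve the boundary condition. Test function arguments remain available, but they apply equally to supersolutions and stop at the Serrin exponents $p=\frac n{n-2}$ and $q=\frac{n-1}{n-2}$. We know of no Liouville theorem for \eqref{model} with $b\neq0$ that covers the Sobolev subcritical range. This leaves the following question.

\medskip
Do the Liouville theorem and the a priori estimate of Gidas and Spruck hold for oblique derivative problems in the whole subcritical range?
\medskip

We show that they do. When the nonlinearity is on the boundary, they even hold in a strictly larger range if $n\ge3$, and we determine the Liouville range exactly.

The proof has two ingredients. The first is that the oblique term is dissipative. Let $b=\kappa e_1$ with $\kappa>0$. Multiplying the equation by $\varphi\,\partial_1u$, where $\varphi$ is a cutoff function, gives the Rellich type inequality
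$$
\kappa\int_\Gamma\varphi\,(\partial_1u)^2\le C\int_{\R^n_+}|\nabla\varphi|\,\big(|\nabla u|^2+hu^{p+1}\big)+Ck\int_\Gamma|\nabla\varphi|\,u^{q+1}.
$$
If the left hand side vanished, unique continuation would make $u$ independent of $x_1$, and $u$ would solve the problem with $b=0$ in dimension $n-1$. Hence each point where $u$ concentrates contributes a definite amount to the left hand side. We express both sides through one function $\rho$, a regularity scale in the sense of \cite{CN}. The left hand side controls a weighted integral of $\rho^{-2\alpha-3}$, while the right hand side involves only $\rho^{-2\alpha-2}$, and the estimate closes. A lower bound for a dissipation obtained by compactness, combined with a covering argument and a local energy inequality, was used for a parabolic equation by Guo, Ouyang and Xie \cite{GOX}; see also the earlier work of Quittner \cite{Q}. Here there is no energy functional, the dissipation lives on the boundary, and a space direction plays the part of time.

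The second ingredient is that the sign of $u$ replaces all information at infinity. Chen, Li, Wu and Xin \cite{CLWX} showed that the far field of a nonnegative solution of a fractional equation is controlled by local data; see also \cite{JLX}. Lemma \ref{tail} is a version of this principle for oblique conditions. As in \cite{CLWX}, we select blow-up points as extremal points of an auxiliary function, a variant of the doubling lemma of \cite{PQS}.

We now state the results. Set $B_R^+=B_R(0)\cap\R^n_+$ and $\Gamma_R=B_R(0)\cap\Gamma$, and fix $r>n$. Solutions of \eqref{model} are understood to be in $W^{2,r}_{loc}$ up to $\Gamma$, which includes $C^2$ solutions.

The first result is the Liouville theorem for the Lane--Emden equation. It contains the homogeneous condition $-\partial_nu+b\cdot\nabla u=0$ as the case $k=0$.

\begin{theorem}\label{thA}
Let $n\ge2$, $h>0$, $k\ge0$ and $1<p<p_S(n)$. Then for every $b$, problem \eqref{model} has no positive solution.
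\end{theorem}

For harmonic functions we find the exact critical exponent.

\begin{theorem}\label{thB}
Let $n\ge2$, $q>1$ and $b\neq0$. The problem
\begin{equation}\label{harm}
\Delta u=0\ \text{ in }\R^n_+,\qquad -\partial_nu+b\cdot\nabla u=u^q\ \text{ on }\Gamma
\end{equation}
has a positive solution if and only if $n\ge4$ and $q\ge\frac{n-1}{n-3}$.
\end{theorem}

\begin{remark}
For $b=0$ the threshold is $\frac n{n-2}$. In $\R^3_+$, for example, positive solutions exist for all $q\ge3$ when $b=0$, and for no $q>1$ when $b\ne0$.
\end{remark}

The new nonexistence assertions follow from a local estimate at the boundary.

\begin{theorem}\label{thC}
Let $n\ge2$, $b\ne0$, $1<p<p_S(n-1)$ and $M>0$. Let $u$ be a positive solution of \eqref{model} in $B_R^+\cup\Gamma_R$ such that
\begin{equation}\label{int}
u(x)\le Mx_n^{-\alpha},\qquad x\in B_R^+ .
\end{equation}
Then
$$
u(0)+|\nabla u(0)|^{1/q}\le CR^{-\alpha},
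$$
where $C$ depends only on $n,\alpha,h,k,b$ and $M$.
\end{theorem}

\begin{remark}
Condition \eqref{int} holds automatically, in a smaller half ball, if $h=0$ or $p<p_S(n)$; see Lemma \ref{interior}. The range in Theorem \ref{thC} is optimal. Indeed, let $k=0$ and $p\ge p_S(n-1)$. The positive radial solutions of $-\Delta W=hW^p$ in $b^\perp\simeq\R^{n-1}$ satisfy $W\le C|x|^{-\alpha}$. Extended as constants in the direction of $b$, they solve \eqref{model} and satisfy \eqref{int} for all $R$. We do not decide whether \eqref{model} has solutions violating \eqref{int} when $h>0$ and $p_S(n)\le p<p_S(n-1)$. That case is not needed below.
\end{remark}

We turn to \eqref{main}, under the following conditions.
\smallskip

(H1) $\Omega$ is a bounded $C^2$ domain, $(a_{ij})\in C(\bar\Omega)$ is symmetric and positive definite, $a_i,a_0\in L^\infty(\Omega)$, and $\beta\in C^1(\bar\Omega)$ satisfies $\beta\cdot\nu>0$ on $\partial\Omega$.

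(H2) $f$ is continuous, and $t^{-p}f(x,t)\to h(x)$ as $t\to\infty$, uniformly in $x$.

(H3) $g$ is of class $C^1$, $t^{-q}g(x,t)\to k(x)$ as $t\to\infty$, uniformly in $x$, and
$$
|g|+|\nabla_xg|+(1+t)|\partial_tg|\le C_0(1+t)^q,\qquad t\ge0 .
$$
Linear Robin conditions satisfy (H3) with $k=0$.

\begin{theorem}\label{thD}
Assume (H1)--(H3) and one of the following.
\begin{itemize}
\item[(i)] $h>0$ on $\bar\Omega$, $k\ge0$ on $\partial\Omega$, and $1<p<p_S(n)$.
\item[(ii)] $f\equiv0$, $a_0\ge0$, $k>0$ on $\partial\Omega$, and $1<q<q_S(n)$.
\item[(iii)] $f\equiv0$, $a_0\ge0$, $k>0$ on $\partial\Omega$, $\beta$ is nowhere parallel to the conormal, and $1<q<q_S(n-1)$.
\end{itemize}
Then there is a constant $C$ such that every nonnegative solution $u\in W^{2,r}(\Omega)$ of \eqref{main} satisfies $\|u\|_{W^{2,r}(\Omega)}\le C$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thD}, suppose that $f=h(x)u^p$, $g=k(x)u^q$, that $\Omega$ and all coefficients are smooth, and that $a_0>0$ on $\bar\Omega$. Then \eqref{main} has a positive solution.
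\end{corollary}

\begin{remark}
Fields as in (iii) exist whenever $\partial\Omega$ carries a nowhere vanishing tangent field $\tau$, for instance on every smooth domain of even dimension. If $\Omega\subset\R^3$ is a smooth solid torus, then
$$
-\Delta u+u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\tau\cdot\nabla u=k(x)u^q\ \text{ on }\partial\Omega
$$
has a positive solution for every smooth $k>0$ and every $q>1$, however small $\tau$ is.
\end{remark}

Our last result concerns the nonlocal equation
\begin{equation}\label{half}
(-\Delta)^{1/2}u+b(x)\cdot\nabla u=g(x,u),\qquad x\in\Omega\subset\R^d .
\end{equation}
Solutions belong to $C^{1,1}_{loc}(\Omega)\cap\mathcal L_1$, where $\mathcal L_1=L^1\big(\R^d,(1+|x|)^{-d-1}dx\big)$. The a priori estimates in \cite{BDGQ,CLWX} allow gradient terms for $(-\Delta)^s$ when $s>\frac12$ and those terms vanish under blow-up. In \eqref{half} the drift has the same order as the diffusion, and it survives in the limit.

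\begin{theorem}\label{thE}
Let $d\ge1$. Let $b\in C^1(\R^d;\R^d)$ be bounded with bounded gradient, and let $g$ satisfy (H3) on $\R^d$ with $\inf k>0$. Assume that
$$
1<q<q_S(d+1),\qquad\text{or that}\qquad \inf|b|>0\ \text{ and }\ 1<q<q_S(d).
$$
Then there is a constant $C$ such that, for every open set $\Omega$ and every solution of \eqref{half} that is nonnegative in $\R^d$,
\begin{equation}\label{sing}
u(x)\le C\Big(1+\dist(x,\partial\Omega)^{-\frac1{q-1}}\Big),\qquad x\in\Omega .
\end{equation}
If $b$ is a nonzero constant and $g=u^q$, the term $1$ in \eqref{sing} can be omitted. Moreover, for such $b$ and any $q>1$, the equation $(-\Delta)^{1/2}u+b\cdot\nabla u=u^q$ has a positive solution in $\R^d$ if and only if $d\ge3$ and $q\ge\frac d{d-2}$.
\end{theorem}

Section 2 collects known facts and proves the interior bound \eqref{int}. Section 3 contains the boundary estimate (Theorem \ref{thC}) and the Liouville theorems (Theorems \ref{thA} and \ref{thB}). The applications are proved in Section 4.

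\section{Interior estimates}

The letters $C$ and $c$ denote positive constants that may change from line to line.

We use the $L^r$ estimate of \cite{ADN} (see also \cite{Lie}) in the following form. The terms containing $\nabla v$ are absorbed in the usual way, by interpolating $W^{1,r}$ between $W^{2,r}$ and $L^1$.

\begin{lemma}\label{adn}
Let $(a_{ij})$ be continuous and uniformly elliptic in $\overline{B_2^+}$, and let $\|\beta\|_{C^1}\le\Lambda$ and $\beta_n\le-1/\Lambda$. Suppose that $v\in W^{2,r}(B_2^+)$ and $G\in W^{1,r}(B_2^+)$ satisfy $\beta\cdot\nabla v=G$ on $\Gamma_2$, and that
$$
\|v\|_{L^1(B_2^+)}\le\Lambda,\qquad |a_{ij}\partial_{ij}v|+|G|+|\nabla G|\le\Lambda(1+|\nabla v|)\ \text{ in }B_2^+ .
$$
Then $\|v\|_{W^{2,r}(B_1^+)}\le C$, where $C$ depends only on $n,r,\Lambda$, the ellipticity constants and the modulus of continuity of $(a_{ij})$.
\end{lemma}

Together with the corresponding interior estimate, this shows that locally bounded families of nonnegative solutions of \eqref{model} are precompact in $C^1_{loc}$ up to $\Gamma$. By Schauder theory, the strong maximum principle and Hopf's lemma, a nonnegative solution that is not identically zero is positive and smooth up to $\Gamma$.

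The next lemma lists the known results that we need.

\begin{lemma}\label{known}
\textup{(a)} Let $m\ge1$, $b=0$ and $1<p<p_S(m)$. Then \eqref{model} has no positive solution in $\R^m_+$.

\textup{(b)} Let $m\ge3$ and $q\ge q_S(m)$. Then there is a positive harmonic function in $\R^m_+$ with $-\partial_mu=u^q$ on the boundary.

\textup{(c)} Let $h>0$ and $1<p<p_S(n)$. Every nonnegative solution of $-\Delta u=hu^p$ in a ball $B_R(x)\subset\R^n$ satisfies $u(x)\le C(n,p,h)R^{-\alpha}$.
\end{lemma}

For $m\ge3$, part (a) is in \cite{GS1} if $k=0$, in \cite{Hu,Ou} if $h=0$, and in \cite{CCFS} if $h,k>0$; see also \cite{LZ}. For $m\le2$ it is elementary: the even extension of a solution is positive and superharmonic in $\R^m$, hence constant, and this contradicts $h+k>0$. Part (b) is in \cite{CCFS}, and part (c) is \cite[Theorem 2.1]{PQS}.

We now show that boundary data control a nonnegative harmonic function in the interior. Fix
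$$
\psi(x)=\big(1-|x+\tfrac12e_n|^2\big)_+^N,\qquad N=\max\Big\{2n+1,\frac q{q-1}\Big\}.
$$

\begin{lemma}\label{tail}
Let $b$ be a tangential field on $\Gamma_1$ with $\|b\|_{C^1}\le\Lambda$. Let $u\ge0$ be harmonic in $B_1^+$ and of class $C^1$ up to $\Gamma_1$, and put $G=-\partial_nu+b\cdot\nabla u$ on $\Gamma_1$. Then
\begin{equation}\label{tail1}
c\int_{B_{1/3}^+}u+\int_{\Gamma_1}G\psi\le C\int_{\Gamma_1}u\,\psi^{1/q},
\end{equation}
where $c$ and $C$ depend only on $n,q$ and $\Lambda$.
\end{lemma}

\begin{proof}
Write $y=x+\frac12e_n$. If $x_n\ge0$, then $|y|\ge\frac12$, and $\psi(x)=0$ unless $|x|^2\le\frac34$. We have
$$
\Delta\psi=2N(1-|y|^2)_+^{N-2}\big[2(N-1)|y|^2-n(1-|y|^2)\big].
$$
The bracket is at least $\frac{N-1}2-\frac{3n}4\geq\frac n4$. Hence $\Delta\psi\ge0$ in $\R^n_+$, and $\Delta\psi\ge c$ in $B_{1/3}^+$, where $|y|\le\frac56$. Green's formula and an integration by parts along $\Gamma$ give
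$$
\int_{B_1^+}u\Delta\psi+\int_{\Gamma_1}G\psi=-\int_{\Gamma_1}u\,\big(\partial_n\psi+\operatorname{div}_\Gamma(\psi b)\big).
$$
Since $u\ge0$ and $\psi+|\nabla\psi|\le C\psi^{1-1/N}\le C\psi^{1/q}$, this implies \eqref{tail1}.
\end{proof}

\begin{lemma}\label{interior}
Assume that $h=0$ or $p<p_S(n)$. There is $M=M(n,\alpha,h,k,b)$ such that every positive solution of \eqref{model} in $B_{7R}^+\cup\Gamma_{7R}$ satisfies $u\le Mx_n^{-\alpha}$ in $B_R^+$.
\end{lemma}

\begin{proof}
If $h>0$, apply Lemma \ref{known}(c) in the ball $B_{x_n}(x)$.

Let $h=0$, so that $k>0$. For $x=(x',x_n)\in B_R^+$, the function
$$
v(y)=(6x_n)^\alpha u\big((x',0)+6x_ny\big)
$$
solves \eqref{model} in $B_1^+\cup\Gamma_1$. By \eqref{tail1} and Young's inequality,
$$
c\int_{B_{1/3}^+}v+k\int_{\Gamma_1}v^q\psi\le C\int_{\Gamma_1}v\,\psi^{1/q}\le k\int_{\Gamma_1}v^q\psi+C .
$$
Thus $\int_{B_{1/3}^+}v\le C$. The mean value property in $B_{1/6}(\frac16e_n)\subset B_{1/3}^+$ gives $v(\frac16e_n)\le C$, which is the assertion.
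\end{proof}

\section{Boundary estimates and Liouville theorems}

Until the end of the proof of Theorem \ref{thC}, we assume its hypotheses and rotate so that $b=\kappa e_1$ with $\kappa>0$. Constants may depend on $n,\alpha,h,k,\kappa$ and $M$. Put
\begin{equation}\label{gamma}
\gamma=2\alpha+3-n,\qquad \sigma=n+\gamma=2\alpha+3 .
\end{equation}
By \eqref{equiv}, the assumption $p<p_S(n-1)$ means exactly that $\gamma>0$.

We begin with the lower bound for the dissipation near a point of concentration.

\begin{lemma}\label{diss}
There are $K\ge1$ and $\varepsilon>0$ with the following property. Let $y\in\overline{\R^n_+}$ and $\lambda>0$. Let $u$ be a positive solution of \eqref{model} in $B_{K\lambda}(y)\cap\overline{\R^n_+}$ such that, in this set,
$$
u(y)=\lambda^{-\alpha},\qquad u\le 2^\alpha\lambda^{-\alpha},\qquad x_n^\alpha u\le M .
$$
Then
\begin{equation}\label{diss1}
\lambda^\gamma\int_{\Gamma\cap B_{K\lambda}(y)}(\partial_1u)^2\ge\varepsilon .
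\end{equation}
\end{lemma}

\begin{proof}
The hypotheses and the conclusion are invariant under the scaling of \eqref{model} and under tangential translations. We may therefore take $\lambda=1$ and $y=te_n$. Then $0\le t\le M^{1/\alpha}$.

Suppose that the lemma fails for $K=j$ and $\varepsilon=1/j$, $j=1,2,\dots$, and let $u_j$ and $t_j$ be the corresponding solutions and heights. Along a subsequence, $t_j\to t$ and $u_j\to U$ in $C^1_{loc}(\overline{\R^n_+})$. The limit is a bounded solution of \eqref{model} with $U(te_n)=1$, so it is positive and smooth. Moreover $\partial_1U=0$ on $\Gamma$.

Let $w=\partial_1U$. Differentiating the equation and the boundary condition in $x_1$, we get
$$
-\Delta w=hpU^{p-1}w\ \text{ in }\R^n_+,\qquad
\partial_nw=\kappa\,\partial_1w-kqU^{q-1}w=0\ \text{ on }\Gamma .
$$
Both $w$ and $\nabla w$ vanish on $\Gamma$. Hence the extension of $w$ by zero belongs to $W^{2,\infty}_{loc}(\R^n)$ and satisfies $|\Delta w|\le C|w|$. By unique continuation \cite[Section 17.2]{Ho}, $w\equiv0$.

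Thus $U$ depends only on $(x_2,\dots,x_n)$, and it is a positive solution of \eqref{model} in $\R^{n-1}_+$ with $b=0$. Since $p<p_S(n-1)$, this contradicts Lemma \ref{known}(a).
\end{proof}

Now let $u$ be a solution that is smooth and positive on $D=\overline{B_1^+}$ and satisfies \eqref{int} there. For $x\in D$ define
$$
\ell(x)=u(x)^{-1/\alpha},\qquad\delta(x)=1-|x|,\qquad
\rho(x)=\min\Big\{\delta(x),\ \min_{y\in D}\big(\ell(y)+|x-y|\big)\Big\}.
$$
The function $\rho$ is $1$-Lipschitz, and
$$
\min\{\delta,\min_D\ell\}\le\rho\le\min\{\delta,\ell\}.
$$
In particular $\delta/\rho$ is bounded in $B_1^+$, so that
$$
J:=\int_{B_1^+}\Big(\frac\delta\rho\Big)^\sigma dx<\infty .
$$
We will bound $J$ independently of $u$.

For $x\in B_1^+\cup\Gamma_1$ we have $u\le\rho^{-\alpha}\le2^\alpha\rho(x)^{-\alpha}$ in $B_{\rho(x)/2}(x)\cap\overline{\R^n_+}$. We rescale by $\rho(x)$ and apply the interior estimate if $x_n\ge\rho(x)/8$, and Lemma \ref{adn} around $(x',0)$ otherwise. This gives
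\begin{equation}\label{pt}
u\le\rho^{-\alpha},\qquad|\nabla u|\le C\rho^{-\alpha-1}\qquad\text{in }B_1^+\cup\Gamma_1 .
\end{equation}

\begin{lemma}\label{lower}
We have
$$
J\le C+C\int_{\Gamma_1}\delta^\sigma(\partial_1u)^2 .
$$
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma \ref{diss}, and set $E=\{x\in B_1^+:4K\rho(x)\le\delta(x)\}$. The integral of $(\delta/\rho)^\sigma$ over $B_1^+\setminus E$ is at most $C$.

Fix $x\in E$. Let $y$ be a minimum point in $D$ of the auxiliary function
$$
w\mapsto\ell(w)+\frac{|x-w|}{2K},
$$
and put $\lambda=\ell(y)$. Since $\rho(x)<\delta(x)$, we have $\rho(x)=\min_{w\in D}(\ell(w)+|x-w|)$. Therefore
\begin{equation}\label{sel1}
\lambda+\frac{|x-y|}{2K}\le\rho(x).
\end{equation}
The minimality of $y$ and the triangle inequality also give
\begin{equation}\label{sel2}
\ell(w)\ge\lambda-\frac{|w-y|}{2K},\qquad w\in D .
\end{equation}
By \eqref{sel1},
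\begin{equation}\label{sel3}
B_{K\lambda}(y)\subset B_{2K\rho(x)}(x)\subset B_{\delta(x)/2}(x).
\end{equation}
By \eqref{sel2}, $\ell\ge\lambda/2$ in $B_{K\lambda}(y)\cap\overline{\R^n_+}$. Hence Lemma \ref{diss} applies, and \eqref{diss1} holds.

We claim that every $z\in\Gamma\cap B_{K\lambda}(y)$ satisfies
\begin{equation}\label{comp}
\delta(x)\le2\delta(z),\qquad\lambda\le2\rho(z),\qquad\rho(z)+|x-z|\le(1+4K)\rho(x).
\end{equation}
The first and third inequalities follow from \eqref{sel3}, because $\delta$ and $\rho$ are $1$-Lipschitz. For the second, note that $\delta(z)\ge\delta(x)/2\ge\rho(x)\ge\lambda$, and that by \eqref{sel2}, for every $w\in D$,
$$
\ell(w)+|w-z|\ge\lambda-\frac{|w-z|+K\lambda}{2K}+|w-z|\ge\frac\lambda2 .
$$

Multiply \eqref{diss1} by $(\delta(x)/\rho(x))^\sigma$ and use \eqref{comp}. We obtain
$$
\Big(\frac{\delta(x)}{\rho(x)}\Big)^\sigma\le C\int_{\Gamma_1}\frac{\rho(z)^\gamma}{(\rho(z)+|x-z|)^{n+\gamma}}\,\delta(z)^\sigma\,(\partial_1u(z))^2\,dS_z,\qquad x\in E .
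$$
Since $\gamma>0$, the integral $\int_{\R^n}t^\gamma(t+|x-z|)^{-n-\gamma}dx$ is finite and independent of $t>0$ and $z$. Integrating over $x\in E$ and applying Tonelli's theorem completes the proof.
\end{proof}

\begin{lemma}\label{upper}
We have
$$
\kappa\int_{\Gamma_1}\delta^\sigma(\partial_1u)^2\le C\int_{B_1^+}\Big(\frac\delta\rho\Big)^{\sigma-1}dx .
$$
\end{lemma}

\begin{proof}
The vector field
$$
T=\partial_1u\,\nabla u-\Big(\frac12|\nabla u|^2-\frac h{p+1}u^{p+1}\Big)e_1
$$
satisfies $\operatorname{div}T=\partial_1u\,(\Delta u+hu^p)=0$. On $\Gamma_1$,
$$
T\cdot e_n=\partial_1u\,\partial_nu=\kappa(\partial_1u)^2-\frac k{q+1}\partial_1(u^{q+1}).
$$
The function $\varphi=\delta^\sigma$ is Lipschitz and vanishes on $|x|=1$. The divergence theorem gives
\begin{equation}\label{rellich}
\kappa\int_{\Gamma_1}\varphi\,(\partial_1u)^2=-\int_{B_1^+}T\cdot\nabla\varphi-\frac k{q+1}\int_{\Gamma_1}u^{q+1}\partial_1\varphi .
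\end{equation}
By \eqref{exp} and \eqref{gamma}, $\alpha(p+1)=2\alpha+2=\sigma-1$ and $\alpha(q+1)=\sigma-2$. So \eqref{pt} yields $|T|\le C\rho^{1-\sigma}$ and $u^{q+1}\le\rho^{2-\sigma}$. Since $|\nabla\varphi|\le\sigma\delta^{\sigma-1}$, the right hand side of \eqref{rellich} is at most
$$
C\int_{B_1^+}\Big(\frac\delta\rho\Big)^{\sigma-1}+C\int_{\Gamma_1}\rho\,\Big(\frac\delta\rho\Big)^{\sigma-1}.
$$
It remains to bound the second integral by the first. If $z\in\Gamma_1$ and $0<t<\rho(z)/2$, then $x=z+te_n$ lies in $B_1^+$, with $\delta(x)\ge\frac12\delta(z)$ and $\rho(x)\le\frac32\rho(z)$. Hence
$$
\rho(z)\Big(\frac{\delta(z)}{\rho(z)}\Big)^{\sigma-1}\le2\cdot3^{\sigma-1}\int_0^{\rho(z)/2}\Big(\frac{\delta(z+te_n)}{\rho(z+te_n)}\Big)^{\sigma-1}dt .
$$
Integration over $z\in\Gamma_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Condition \eqref{int} is scale invariant, so we may take $R=2$. Then $u$ is smooth and positive on $D$. By Lemmas \ref{lower} and \ref{upper} and H\"older's inequality,
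$$
J\le C+C\int_{B_1^+}\Big(\frac\delta\rho\Big)^{\sigma-1}\le C+CJ^{1-1/\sigma}.
$$
Since $J$ is finite, it follows that $J\le C$.

If $\rho(0)\le\frac12$, then $\delta\ge\frac12$ and $\rho\le2\rho(0)$ in $B^+_{\rho(0)}$. Consequently
$$
C\ge J\ge c\,\rho(0)^{n-\sigma}=c\,\rho(0)^{-\gamma}.
$$
Thus $\rho(0)\ge c$ in all cases, and \eqref{pt} gives $u(0)+|\nabla u(0)|\le C$. Scaling back, and using $\alpha+1=\alpha q$, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The case $b=0$ is Lemma \ref{known}(a). Let $b\ne0$, and suppose that $u$ is a positive solution. By Lemma \ref{interior}, \eqref{int} holds for every $R$ with the same $M$. Since $p<p_S(n)\le p_S(n-1)$, Theorem \ref{thC} gives $u(0)\le CR^{-\alpha}$ for every $R$. Hence $u(0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
If $q<q_S(n-1)$, the preceding argument applies with $h=0$ and $k=1$. If $n\ge4$ and $q\ge q_S(n-1)$, take $b=\kappa e_1$, and let $W$ be given by Lemma \ref{known}(b) with $m=n-1$. Then $u(x)=W(x_2,\dots,x_n)$ solves \eqref{harm}.
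\end{proof}

\section{A priori estimates}

\begin{proof}[Proof of Theorem \ref{thD}]
By Lemma \ref{adn} and the interior $L^r$ estimate, it suffices to bound $\max u$. Suppose that there are nonnegative solutions $u_j$ and points $x_j\to x_0\in\bar\Omega$ with
$$
u_j(x_j)=\max_{\bar\Omega}u_j=:\lambda_j^{-\alpha}\to\infty .
$$
In cases (ii) and (iii), the maximum principle \cite[Theorem 9.1]{GT} allows us to take $x_j\in\partial\Omega$. By (H2) and (H3), as $\lambda\to0$,
\begin{equation}\label{lim}
\lambda^{\alpha+2}f(x,\lambda^{-\alpha}t)\to h(x)t^p,\qquad
\lambda^{\alpha+1}g(x,\lambda^{-\alpha}t)\to k(x)t^q,
\end{equation}
uniformly in $x$ and for $t\geq0$ in bounded sets. After passing to a subsequence, there are two possibilities.

Case 1. $\dist(x_j,\partial\Omega)/\lambda_j\to\infty$.

This occurs only under (i). A subsequence of $\lambda_j^\alpha u_j(x_j+\lambda_j\,\cdot)$ converges in $C^1_{loc}(\R^n)$ to a solution of
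$$
-a_{ij}(x_0)\partial_{ij}U=h(x_0)U^p,\qquad 0\le U\le U(0)=1 .
$$
After a linear change of variables, this contradicts Lemma \ref{known}(c).

Case 2. $\dist(x_j,\partial\Omega)/\lambda_j$ is bounded.

Then $x_0\in\partial\Omega$. Choose a $C^2$ diffeomorphism $\Phi$ near $x_0$ that maps $\Omega$ locally onto $\R^n_+$, with $\Phi(x_0)=0$. Composing with a linear map, we may assume that $P=D\Phi(x_0)$ satisfies $PAP^T=I$, where $A=(a_{ij}(x_0))$.

The vector $P^Te_n$ is a negative multiple of $\nu(x_0)$. So $P$ maps the conormal $A\nu(x_0)$ to a negative multiple of $e_n$, and
$$
P\beta(x_0)=\theta\,(b-e_n),\qquad\theta>0,\quad b\in\R^{n-1}\times\{0\}.
$$
Here $b=0$ if and only if $\beta(x_0)$ is parallel to the conormal.

Write $\Phi(x_j)=z_j+\lambda_jt_je_n$ with $z_j\in\Gamma$. The numbers $t_j\ge0$ are bounded. Set
$$
X_j(y)=\Phi^{-1}(z_j+\lambda_jy),\qquad v_j(y)=\lambda_j^\alpha u_j(X_j(y)).
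$$
Then $0\le v_j\le v_j(t_je_n)=1$. On each fixed half ball and for large $j$,
$$
-a^{(j)}_{il}\partial_{il}v_j=\lambda_j^{\alpha+2}f(X_j,\lambda_j^{-\alpha}v_j)+O(\lambda_j)(1+|\nabla v_j|),
$$
and on its flat boundary
$$
\beta^{(j)}\cdot\nabla v_j=G_j:=\lambda_j^{\alpha+1}g(X_j,\lambda_j^{-\alpha}v_j).
$$
The coefficients $a^{(j)}_{il}$ are equicontinuous and tend uniformly to $\delta_{il}$, and $\beta^{(j)}\to\theta(b-e_n)$ in $C^1$. By (H3), $|G_j|+|\nabla G_j|\le C(1+|\nabla v_j|)$.

By Lemma \ref{adn}, a subsequence of $v_j$ converges weakly in $W^{2,r}_{loc}$ and strongly in $C^1_{loc}$, up to $\Gamma$. In view of \eqref{lim}, the limit is a nonzero, hence positive, solution of \eqref{model} with constants $h(x_0)$ and $k(x_0)/\theta$.

Under (i), this contradicts Theorem \ref{thA}. Under (ii) or (iii) we have $h(x_0)=0$, and a multiple of the limit solves \eqref{harm}. If $b\neq0$, this contradicts Theorem \ref{thB}. If $b=0$, we are in case (ii), and it contradicts Lemma \ref{known}(a).
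\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the fixed point index in a cone, as in \cite{Am,FLN}. Let $S(F,G)$ be the solution $w$ of
$$
\mathscr Lw=F\ \text{ in }\Omega,\qquad\beta\cdot\nabla w=G\ \text{ on }\partial\Omega .
$$
Since $a_0>0$, the operator $S:L^r(\Omega)\times W^{1,r}(\Omega)\to W^{2,r}(\Omega)$ is well defined, bounded and order preserving. Moreover $e=S(h,k)$ is positive on $\bar\Omega$, by the strong maximum principle and Hopf's lemma.

On the cone of nonnegative functions in $C^1(\bar\Omega)$, consider the compact maps
$$
T_\tau u=S\big(h(u^p+\tau),\,k(u^q+\tau)\big),\qquad\tau\ge0 .
$$
We have $\|T_0u\|_{C^1}\le C(\|u\|_{C^1}^p+\|u\|_{C^1}^q)$. Hence $T_0$ has index $1$ on small balls centered at $0$.

If $u=T_\tau u$ and $\mu=\min u$, then $u\ge(\min\{\mu^p,\mu^q\}+\tau)e$. Therefore
$$
\tau\le\frac\mu{\min e}-\min\{\mu^p,\mu^q\}.
$$
The right hand side is bounded above for $\mu\geq0$, so $T_{\tau_0}$ has no fixed point for some $\tau_0>0$.

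The proof of Theorem \ref{thD} is unchanged if $f$ and $g$ are replaced by $f+\tau_jh$ and $g+\tau_jk$ with $\tau_j\in[0,\tau_0]$. Thus the fixed points of $T_\tau$, $0\le\tau\le\tau_0$, are bounded in $C^1(\bar\Omega)$. By homotopy invariance, $T_0$ has index $0$ on large balls. It follows that $T_0$ has a nonzero fixed point, which is positive by the strong maximum principle and Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Put $n=d+1$ and identify $\R^d$ with $\Gamma$. The Poisson extension $V$ of a nonnegative function $v\in\mathcal L_1$ is nonnegative and harmonic in $\R^n_+$. Near every point where $v$ is $C^{1,1}$, it is $W^{2,r}$ up to $\Gamma$, and $(-\Delta)^{1/2}v=-\partial_nV$ there.

Suppose that \eqref{sing} fails. Then there are open sets $\Omega_j$, solutions $u_j$ and points $x_j\in\Omega_j$ such that $\ell_j=u_j^{-1/\alpha}$ satisfies
$$
4j\,\ell_j(x_j)\le\min\{1,\dist(x_j,\partial\Omega_j)\}.
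$$
Let $y_j$ minimize $\ell_j(y)+|y-x_j|/(2j)$ over the closed ball of radius $2j\ell_j(x_j)$ centered at $x_j$, and put $\lambda_j=\ell_j(y_j)$. As in \eqref{sel1}--\eqref{sel3}, the ball $B_{j\lambda_j}(y_j)$ lies in that ball, and $\ell_j\ge\lambda_j/2$ in it. Also $\lambda_j\to0$. Hence $v_j=\lambda_j^\alpha u_j(y_j+\lambda_j\,\cdot)$ satisfies
$$
v_j(0)=1,\qquad v_j\ge0\ \text{ in }\R^d,\qquad v_j\le2^\alpha\ \text{ on }\Gamma_j .
$$
No upper bound for $v_j$ is known outside $\Gamma_j$.

The Poisson extension $V_j$ of $v_j$ satisfies $-\partial_nV_j+b_j\cdot\nabla V_j=G_j$ on $\Gamma_j$, where
$$
b_j(x')=b(y_j+\lambda_jx'),\qquad
G_j(x)=\lambda_j^{\alpha+1}g\big(y_j+\lambda_jx',\lambda_j^{-\alpha}\min\{V_j(x),2^\alpha\}\big).
$$
By (H3), $|G_j|\le C$ and $|\nabla G_j|\le C(1+|\nabla V_j|)$.

Fix $R>0$. Lemma \ref{tail}, rescaled to $B_{6R}^+$, gives
$$
\int_{B_{2R}^+}V_j\le C_R\qquad\text{for }j>6R .
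$$
Lemma \ref{adn} then bounds $V_j$ in $W^{2,r}(B_R^+)$. The functions $b$ and $k$ are bounded and Lipschitz. So along a subsequence, $b_j$ and $k(y_j+\lambda_j\,\cdot)$ converge locally uniformly to constants $b_\infty$ and $k_\infty>0$, and $V_j\to V$ in $C^1_{loc}(\overline{\R^n_+})$. By \eqref{lim},
$$
\Delta V=0\ \text{ in }\R^n_+,\qquad -\partial_nV+b_\infty\cdot\nabla V=k_\infty V^q\ \text{ on }\Gamma,\qquad V\geq 0,\qquad V(0)=1 .
$$
If $b_\infty\ne0$, this contradicts Theorem \ref{thB}, which requires no bound on $V$. If $b_\infty=0$, our hypotheses give $q<q_S(n)$, and this contradicts Lemma \ref{known}(a). Thus \eqref{sing} holds.

Now let $b$ be a nonzero constant, $g=u^q$ and $q<q_S(d)$. The Poisson extension of $u$ solves \eqref{harm} in every half ball whose flat boundary lies in $\Omega$. Lemma \ref{interior} and Theorem \ref{thC} give $u(x)\le CR^{-\alpha}$ whenever $B_R(x)\subset\Omega$. This is \eqref{sing} without the term $1$, and it forces $u\equiv0$ if $\Omega=\R^d$.

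Finally, let $d\ge3$ and $q\ge q_S(d)$, and let $V$ be a positive solution of \eqref{harm}, given by Theorem \ref{thB}. By the representation of positive harmonic functions in a half space, the trace $u$ of $V$ belongs to $\mathcal L_1$, and $V$ is the sum of the Poisson extension of $u$ and $\mu x_n$ for some $\mu\ge0$. Lemma \ref{interior} gives $\mu x_n\le Mx_n^{-\alpha}$ for all $x_n>0$, so $\mu=0$. Therefore $(-\Delta)^{1/2}u+b\cdot\nabla u=u^q$ in $\R^d$.
\end{proof}

\end{document}
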